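\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\head}[1]{\vskip .3 cm\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{Divergence of $\av{|p|^5}$ and $\av{|p|^7}$ for wave packets in discontinuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A jump in a one-dimensional well is known to make $\av{p^6}$ infinite for bound states which do not vanish at the jump. We prove a sharp result for all states, stationary or not, in any dimension. If the potential jumps on a set of positive area, however irregular, then every nonzero solution of the Schr\"odinger equation has $\av{|p|^7}=\infty$ at almost every time. The same holds for $\av{|p|^5}$ unless the solution has a permanent node on that set, and this cannot happen in a bounded square well of any shape. For a jump in the $k$th derivative of the potential the sharp exponents are $2k+5$ and $2k+7$. For a class of wells of bounded variation we also find the exact momentum tail of a wave packet, which retains a term fixed by the initial state.
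\end{abstract}
\maketitle

In units with $2m=\hbar=1$, a quantum state on $\RR^d$ evolves according to
\begin{equation}
i\partial_t\psi=H\psi=-\Delta\psi+V(x)\psi,\qquad \psi(t)=e^{-itH}\psi_0 .
\label{se}
\end{equation}
Its momentum wave function and its absolute momentum moments are
\begin{equation}
\phi(p,t)=(2\pi)^{-d/2}\int\psi(x,t)e^{-ip\cdot x}dx,\qquad
\av{|p|^{2s}}_t=\int|p|^{2s}|\phi(p,t)|^2dp .
\end{equation}
Thus $\av{|p|^{2s}}_t$ is finite exactly when $\psi(t)$ lies in the $L^2$-Sobolev space of order $s$, which we write as $W^s$. We ask which moments are forced to be infinite by a discontinuity of $V$.

Ahmed, Kumar, Ghosh and Nathan [1] argued that a finite jump in a one-dimensional well makes $\av{p^6}$ diverge for its bound states. Their derivation uses formal expressions such as $\delta(x)/x^2$, and it requires $\psi\neq0$ at the jump. Earlier, Belloni and Robinett [2] had treated piecewise smooth one-dimensional wells by a series expansion. They found that a jump of $V^{(k)}$ gives a bound state the tail $\phi\sim p^{-k-3}$, or $p^{-k-4}$ if the state has a node at the jump. A sequel [3] to [1] reports that $\av{p^6}$ diverges for the even states of continuous wells with a kink. This is not so, since $\psi'''=V'\psi+(V-E)\psi'$ is square integrable in those wells.

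In higher dimensions, Beretti and Gennaioli [4] determined the Fourier tail of a function of bounded variation. For the time-dependent equation, sharp Sobolev well-posedness thresholds are known for classes of rough potentials [5,6]. There the loss of regularity is shown for specially chosen potentials and data.

In this paper we prove divergence for every potential with a discontinuity of positive area and for every nonzero initial state. For a bound state, the equation $-\Delta\psi=(E-V)\psi$ passes a singularity of $V\psi$ directly to $\psi$. For a wave packet, $i\partial_t\psi$ can cancel that singularity, as it does at $t=0$ for a Gaussian. The main step is to show that such a cancellation is confined to a set of times of measure zero.

We fix an integer $k\ge0$; the case of a discontinuous potential is $k=0$. Let $D\subset\RR^d$ be open and connected, with complement of zero volume. We assume that $V$ is real and that its weak derivatives of order $0,\dots,k$ are locally bounded in $D$. We let $H$ be any self-adjoint extension of $-\Delta+V$ from $C_c^\infty(D)$ which is bounded below. Coulomb singularities and arbitrary growth of $V$ towards $+\infty$ are allowed.

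By {\it area} we mean the $(d-1)$-dimensional Hausdorff measure $dS$, which counts points when $d=1$. {\it Nearly everywhere} means outside a set of zero area. We put
\begin{equation}
\osc(g;x,r)^2=\inf_c\,r^{-d}\int_{B_r(x)}|g-c|^2,\qquad
J=\{x\in D:\ \limsup_{r\to0}\osc(\nabla^kV;x,r)>0\}.
\end{equation}
The Borel set $J$ contains all jump points of $\nabla^kV$. One-sided limits need not exist on it, and it may be fractal. A function {\it vanishes on $J$} if it is zero nearly everywhere on $J$. The states with a permanent node on $J$ form the space
\begin{equation}
\NN=\{f\in L^2:\ e^{-izH}f\ \mbox{vanishes on $J$ for all $z$ with Im}\,z<0\}.
\label{N}
\end{equation}
A bound state belongs to $\NN$ exactly when it vanishes on $J$.

\head{Theorem 1.} {\it (a) If $\psi_0\notin\NN$, then $\av{|p|^{2k+5}}_t=\infty$ for almost every $t$.

(b) If $J$ has positive area and $\psi_0\ne0$, then $\av{|p|^{2k+7}}_t=\infty$ for almost every $t$.

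For every $d$ and $k$, neither exponent can be lowered.}
\vskip .3 cm

The next result describes the exceptions. Let $\mathcal E_\lambda$ be the spectral subspace of $H$ for energies $\le\lambda$, and put $\NN_\lambda=\NN\cap\mathcal E_\lambda$. The essential boundary $\partial_e\Omega$ of a measurable set $\Omega$ consists of the points where $\Omega$ has neither density $0$ nor density $1$. Equivalently, $\osc(1_\Omega;x,r)\not\to0$ at these points. We say that $J$ {\it encloses} $\Omega$ if $\partial_e\Omega\subset J$ and both $\Omega$ and its complement have positive volume.

\head{Theorem 2.} {\it Let $k=0$ and $D=\RR^d$, and let $V$ be bounded below. In (a)--(c), suppose that $J$ encloses $\Omega$.

(a) If $V\ge\lambda$ outside $\Omega$, then $\NN_\lambda=\{0\}$.

(b) For every $\lambda$, $\dim\NN_\lambda\le\frac12\dim\mathcal E_\lambda$.

(c) If $\Omega$ is bounded, or $V(x)\to\infty$ as $|x|\to\infty$ in $\Omega$, then $\NN$ is spanned by bound states.

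(d) Suppose that $V$ is bounded, and locally Lipschitz with bounded gradient outside the support of the measure $dS|_J$. Then every state in $\NN_\lambda$ has finite $\av{p^6}$ at all times.}
\vskip .3 cm

Under the hypothesis of (d), $\NN$ is therefore the smallest closed set which can be excluded in Theorem 1(a).

To obtain the rate of divergence, let $k=0$ and let $V$ be bounded and locally of bounded variation on $\RR^d$, with
\begin{equation}
|\nabla V|(B_r(x))\le Cr^{d-1}\qquad(x\in\RR^d,\ r\le1).
\label{bv}
\end{equation}
Then $V$ has one-sided values $V^\pm$ nearly everywhere on $J$ [7], and we define
\begin{equation}
\CC[f]=\int_J(V^+-V^-)^2|f|^2\,dS .
\end{equation}

\head{Theorem 3.} {\it Assume \eqref{bv}, and let $V\to0$ at infinity. If $\av{|p|^5}$ is finite at $t=0$, then for every $t\ne0$
\begin{equation}
\lim_{R\to\infty}5\pi R^5\int_{|p|>R}|\phi(p,t)|^2dp=\CC[\psi(t)]+\CC[\psi_0].
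\label{tail}
\end{equation}
For a bound state $\psi$ the limit is $\CC[\psi]$, whether or not $V$ decays.}
\vskip .3 cm

The bound-state formula is a short consequence of [4]; the new statement is \eqref{tail}. A similar extra tail, carried by outgoing waves, was found for quenched contact interactions by Corson and Bohn [8].

Our proofs use the following standard facts.

(F1) If $g\in W^{1/2}_\loc$, then $\osc(g;x,r)\to0$ nearly everywhere. Indeed, after a cutoff, $\Gamma(y)=\int|g(y)-g(y')|^2|y-y'|^{-d-1}dy'$ is integrable, and $\osc^2\le Cr^{1-d}\int_{B_r(x)}\Gamma$. For any integrable $\Gamma$ this bound tends to zero nearly everywhere [7].

(F2) A function $g\in W^1_\loc$ has, at nearly every $x$, a value $g(x)$ such that $r^{-d}\int_{B_r(x)}|g-g(x)|^2\to0$ [7]. Values on $J$ are understood in this sense.

(F3) A Borel set of positive area carries a nonzero, compactly supported measure $\mu$ with $\mu(B_r(x))\le Cr^{d-1}$ for all $x$ and $r\le1$ (Frostman's lemma [9]). Every measure with this growth bound gives no mass to sets of zero area and satisfies
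\begin{equation}
\|g\|_{L^2(\mu)}\le C\|g\|_{W^{3/4}},\qquad g\in W^1 .
\label{trace}
\end{equation}
To see \eqref{trace}, note that a piece $g_R$ with frequencies $|p|\le2R$ obeys $|g_R|^2\le CR^d(1+R|\cdot|)^{-d-1}*|g_R|^2$. Hence $\|g_R\|_{L^2(\mu)}\le CR^{1/2}\|g_R\|$, and one sums over dyadic pieces.

(F4) Let $\Phi\not\equiv0$ solve $\Delta\Phi=V\Phi$ in a connected open subset of $\RR^n$, $n\ge2$, with $V$ real and locally bounded. Then $\Phi$ is $C^1$, and the set where $\Phi$ and $\nabla\Phi$ both vanish has Hausdorff dimension at most $n-2$ [10].

(F5) A function holomorphic in a half-plane vanishes identically if it has nontangential limit zero on a boundary set of positive length (the Luzin--Privalov theorem [11]).

In proving Theorem 1 we add a constant to $V$ so that $H\ge1$. Unlabelled norms are $L^2$ norms. For $\theta\in C_c^\infty(D)$ and integers $0\le j\le k+2$, multiplication by $\theta$ is bounded as a map
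\begin{equation}
W^j\to\Dom H^{j/2}\qquad\mbox{and}\qquad \Dom H^{j/2}\to W^j .
\label{dom}
\end{equation}
For $j=2$ this follows by closure and by interior elliptic regularity, and for $j=1$ by interpolation. Larger $j$ follow by induction from $Hf=-\Delta f+Vf$.

We first estimate the effect of a distant part of the wave function over a short time.

\head{Lemma 1.} {\it Let $B$ be a ball with closure in $D$, and let $f\in L^2$ vanish on $B$. For ${\rm Im}\,z\le0$ put $G_0(z)=e^{-izH}f$ and $G_j(z)=\int_0^zG_{j-1}(w)\,dw$. Then for $\theta\in C_c^\infty(B)$, $\epsilon>0$ and $|z|\le1$,}
\begin{equation}
\|\theta G_j(z)\|\le C|z|^{2j-\epsilon}\|f\|,\qquad
\|\theta G_1(z)\|_{W^{-k}}\le C|z|^{k+2-\epsilon}\|f\| .
\label{far}
\end{equation}

{\it Proof.} For $j\ge1$ we have $G_j\in\Dom H$ and $HG_j=i[G_{j-1}-z^{j-1}f/(j-1)!]$. So $HG_j=iG_{j-1}=iG_j'$ on $B$, and
\[
i(\theta G_j)'=H(\theta G_j)+[\Delta,\theta]G_j .
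\]
Take a ball $B'$ which contains the support of $\theta$ and has closure in $B$, and take $\tilde\theta\in C_c^\infty(B)$ equal to $1$ near that closure. Duhamel's formula along the segment $[0,z]$ and Caccioppoli's inequality give
\[
\|\theta G_j(z)\|\le C|z|\sup_{[0,z]}\|G_j\|_{W^1(B')},\qquad
\|G_j\|^2_{W^1(B')}\le C\|\tilde\theta G_j\|\big(\|\tilde\theta G_{j-1}\|+\|\tilde\theta G_j\|\big).
\]
Let $a_j$ be the supremum of the exponents $a$ for which $\|\theta G_j(z)\|\le C_\theta|z|^a\|f\|$ holds for all such $\theta$ and $f$. Clearly $a_0\ge0$ and $a_j\ge a_{j-1}$. The two inequalities give $a_j\ge1+(a_j+a_{j-1})/2$. Hence $a_j\ge2j$, which is the first bound.

If $2m\le k+2$ and $v\in W^{2m}$, then \eqref{dom} allows us to write
\[
\av{\theta v,G_1}=(-i)^m\av{H^m\theta v,G_{m+1}}.
\]
The function $H^m\theta v$ is supported in the support of $\theta$. Therefore $\|\theta G_1\|_{W^{-2m}}\le C|z|^{2m+2-\epsilon}\|f\|$. For even $k$ this is the second bound. For odd $k$ we interpolate between $2m=k-1$ and $2m=k+1$. \done

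We can now exclude cancellation by the time derivative.

\head{Lemma 2.} {\it Let $k+2<s<k+4$. At almost every time $t$ for which $\psi(t)\in W^s$, we have $V\psi(t)\in W^{s-2}_\loc(D)$.}

{\it Proof.} It suffices to treat the compact set $T=\{t:\ |t|\le L,\ \|\psi(t)\|_{W^s}\le L\}$ for fixed $L$. Let $B$ be a ball with closure in $D$. Take $\theta,\chi\in C_c^\infty(B)$ with $\chi=1$ near the support of $\theta$, and $\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $B$. The function $u=\chi\psi$ obeys
\[
(i\partial_t+\Delta)u=F,\qquad F=\chi V\psi+[\Delta,\chi]\psi,
\]
and $F$ is continuous in $t$ with values in $W^{-1}$.

Let $P_R=\beta(|p|/R)$, $R=1,2,4,\dots$, be a smooth dyadic partition of unity on $|p|\ge1$, with $\beta$ supported in $[\frac12,2]$. For $\frac12R^{-2}\le h\le R^{-2}$ and $0\le\sigma\le h$, define the Fourier multiplier
\begin{equation}
M(\sigma)=\beta(|p|/R)\,\frac{p^2e^{-i(h-\sigma)p^2}}{e^{-ihp^2}-1}.
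\end{equation}
On its support $\frac18\le hp^2\le4$, so the denominator stays away from zero. Thus $|M|\le CR^2$ and $|\partial_\sigma M|\le CR^4$. The kernel of $M$ is $R^{d+2}\kappa(Rx)$, with $\kappa$ in a bounded set of Schwartz functions. Also $-i\int_0^hM\,d\sigma=P_R$. With $g=\chi V\psi(t)$, Duhamel's formula becomes
\begin{equation}
P_Rg=M(h)u(t+h)-M(0)u(t)+i\int_0^hM(\sigma)[F(t+\sigma)-g]\,d\sigma .
\label{duh}
\end{equation}

Let $t\in T$, and form the functions $G_j$ of Lemma 1 from $f=(1-\zeta)\psi(t)$. Then
\[
F(t+\sigma)-g=[\Delta,\chi]\psi(t+\sigma)+\chi V(e^{-i\sigma H}-1)\zeta\psi(t)+\chi VG_0(\sigma).
\]
We multiply \eqref{duh} by $\theta$ and bound the contributions of these three terms in $L^2$.

The first term is supported at a positive distance from the support of $\theta$. By the decay of the kernel, its contribution decays faster than any power of $R$.

For the second term, \eqref{dom} gives $\zeta\psi(t)\in\Dom H^{1+k/2}$ and shows that the term is $O(\sigma)$ in $W^k$. Its contribution is at most $CR^{2-k}h^2\le CR^{-k-2}$.

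For the third term, integration by parts gives
\[
\int_0^hM\chi VG_0\,d\sigma=M(h)\chi VG_1(h)-\int_0^h(\partial_\sigma M)\chi VG_1\,d\sigma .
\]
Multiplication by $V$ is locally bounded on $W^{-k}$. By \eqref{far}, this contribution is at most $CR^{2+k}h^{k+2-\epsilon}\le CR^{-k-2+2\epsilon}$. Altogether,
\begin{equation}
\|\theta P_Rg\|\le CR^2\big(\|P_Ru(t)\|+\|P_Ru(t+h)\|\big)+CR^{-k-2+2\epsilon}.
\label{key}
\end{equation}

Now put
\[
b_R(t)=1_T(t)R^{2s}\|P_Ru(t)\|^2,\qquad \bar b_R(t)=R^2\int_0^{R^{-2}}b_R(t+h)\,dh .
\]
These two functions have the same integral, and $\sum_R\int b_R\,dt<\infty$. So $\sum_R(b_R+\bar b_R)(t)<\infty$ for almost every $t$. Let such a $t\in T$ also be a density point of $T$. For large $R$, at least half of the allowed values of $h$ have $t+h\in T$. Averaging the square of \eqref{key} over these values gives
\[
R^{2(s-2)}\|\theta P_Rg\|^2\le C(b_R+\bar b_R)(t)+CR^{2(s-k-4+2\epsilon)} .
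\]
For small $\epsilon$ the right side is summable over $R$.

Finally, let $\theta_0$ be a cutoff supported in the interior of $\{\theta=1\}$. Since $P_Rg$ is reproduced by a Schwartz kernel of width $1/R$, for each integer $m\ge0$ we have $\|\theta_0P_Rg\|_{W^m}\le CR^m\|\theta P_Rg\|$, up to a rapidly decaying error. Thus $\|\theta_0P_Rg\|_{W^m}\le R^{m-(s-2)}c_R$ with $\sum c_R^2<\infty$. These bounds for $m=0$ and for one $m>s-2$ imply that $\sum_R\theta_0P_Rg$ converges in $W^{s-2}$. Countably many choices of the cutoffs cover $D$. \done

The last lemma concerns a single time.

\head{Lemma 3.} {\it Let $f\in W^{k+2}_\loc(D)$. If $Vf\in W^{k+1/2}_\loc$, then $f$ vanishes on $J$. If $Vf\in W^{k+3/2}_\loc$, then $\nabla f$ also vanishes on $J$.}

{\it Proof.} We may take $f$ real. By the Leibniz rule, $\nabla^k(Vf)-f\nabla^kV\in W^1_\loc$, so $f\nabla^kV\in W^{1/2}_\loc$. As $\nabla^kV$ is locally bounded, (F1) and (F2) give $|f(x)|\osc(\nabla^kV;x,r)\to0$ nearly everywhere. This proves the first claim.

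Under the second hypothesis, nearly every $x\in J$ has the following properties. We have $f(x)=0$. Property (F2) holds at $x$ for $\nabla^jf$ with $j\le k+1$. Property (F1) holds at $x$ for $\nabla^{k+1}[(V-Q)f]$ for every polynomial $Q$ of degree less than $k$; by linearity this involves only finitely many functions.

Suppose that $b=\nabla f(x)\ne0$ at such a point. Let $Q$ be the Taylor polynomial of $V$ at $x$ of degree $k-1$, with $Q=0$ if $k=0$. On the unit ball put
\[
V_r(y)=r^{-k}(V-Q)(x+ry),\qquad f_r(y)=r^{-1}f(x+ry).
\]
The derivatives of $V_r$ up to order $k$ are bounded uniformly in $r$.

We claim that $f_r\to b\cdot y$ in $W^k(B_1)$. Let $m_r$ be the mean of $f$ on $B_r(x)$. Poincar\'e's inequality gives $f(x+ry)=m_r+r\,b\cdot y+o(r)$ in $L^2(B_1)$. Then $m_r-m_{r/2}=o(r)$ and $m_r\to0$, so $m_r=o(r)$. This gives convergence in $L^2$, and the derivatives converge by (F2).

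By (F1) and Poincar\'e's inequality, the distance in $W^k(B_1)$ from $V_rf_r$ to the polynomials of degree at most $k+1$ tends to zero. The same then holds for the bounded family $(b\cdot y)V_r$. So any sequence $r\to0$ has a subsequence along which $(b\cdot y)V_r$ converges in $W^k(B_1)$ to such a polynomial. The limit is bounded by $C|b\cdot y|$, and hence equals $(b\cdot y)Q_1$ with $Q_1$ a polynomial of degree at most $k$.

It follows that $V_r\to Q_1$ in $W^k$ away from the plane $b\cdot y=0$. Since $\nabla^kV_r(y)=(\nabla^kV)(x+ry)$ is bounded, it converges in $L^2(B_1)$ to the constant $\nabla^kQ_1$. Hence $\osc(\nabla^kV;x,r)\to0$, contrary to $x\in J$. \done

\head{Proof of Theorem 1.} Let $\mu$ range over the measures of (F3) whose support lies in $J$ and in a ball $B$ with closure in $D$. By (F3), a function $g\in W^1_\loc$ vanishes on $J$ if and only if $\int g\,d\mu=0$ for all these $\mu$.

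Suppose that $\av{|p|^{2k+5}}_t$ is finite on a set of times of positive measure. By Lemmas 2 and 3 with $s=k+\frac52$, there is a set $T$ of positive measure such that, for $t\in T$, $\psi(t)$ lies in $W^2$ and vanishes on $J$.

We now use the analyticity in time which comes from the lower bound on $H$, as in Hegerfeldt's work on localization [12]. For ${\rm Im}\,z<0$, the function $\psi(z)=e^{-izH}\psi_0$ is holomorphic with values in $\Dom H$. So $\Lambda(z)=\int\psi(z)\,d\mu$ is holomorphic.

Fix $t\in T$, and let $w\to0$ in a sector ${\rm Im}\,w\le-c|w|$. As in Lemma 2, write
\[
\psi(t+w)=e^{-iwH}\zeta\psi(t)+G_0(w).
\]
The first term tends to $\zeta\psi(t)$ in $\Dom H$. For the second, we have $G_0=G_1'$ and $HG_0=iG_1''$. Lemma 1 and Cauchy's estimates give $\|\theta G_0\|\le C|w|^{1-\epsilon}$ and $\|\theta HG_0\|\le C|w|^{-\epsilon}$ for every $\theta\in C_c^\infty(B)$. Elliptic regularity and interpolation then give
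\[
\|\theta G_0\|_{W^2}\le C|w|^{-\epsilon},\qquad \|\theta G_0\|_{W^{7/4}}\le C|w|^{1/8-\epsilon}.
\]
Consequently
\begin{equation}
\theta\psi(t+w)\to\theta\psi(t)\quad\mbox{in }W^{7/4}.
\label{nt}
\end{equation}
By \eqref{trace}, $\Lambda$ has nontangential limit zero on $T$. By (F5), $\Lambda\equiv0$ for every $\mu$. So $\psi_0\in\NN$, which proves (a).

For (b), suppose that $\av{|p|^{2k+7}}_t$ is finite on a set of positive measure. Lemmas 2 and 3 with $s=k+\frac72$ show that $\nabla\psi(t)$ also vanishes on $J$ at almost all of these times. Since \eqref{nt} controls the gradient in $W^{3/4}$, the same argument applies to $\int\nabla\psi(z)\,d\mu$. So $\psi_0$ belongs to the space $\NN'$, defined as in \eqref{N} with both $e^{-izH}f$ and its gradient required to vanish on $J$.

The spaces $\NN$ and $\NN'$ are closed, by \eqref{trace} and \eqref{dom}. They are invariant under all $e^{-itH}$, so they reduce $H$. It therefore suffices to show that every $f\in\NN'\cap\mathcal E_\lambda$ is zero. Such an $f$ vanishes on $J$ together with its gradient, because $f=e^{-H}(e^Hf)$.

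We add a variable $y\in\RR$, a device familiar from the study of sums of eigenfunctions [13]:
\begin{equation}
\Phi(\cdot,y)=\cosh(y\sqrt H)f,\qquad(\Delta_x+\partial_y^2)\Phi=V\Phi\quad\mbox{in }D\times\RR .
\label{ext}
\end{equation}
For each $y$, both $\Phi(\cdot,y)$ and $\partial_y\Phi(\cdot,y)$ lie in $\NN'\cap\mathcal E_\lambda$. So $\Phi$ and its full gradient vanish almost everywhere for $\mu\otimes dy$. Since $J$ has positive area, we can take $\mu\ne0$. The measure $\mu\otimes dy$ gives a ball of radius $r$ mass at most $Cr^d$, so this common zero set has dimension at least $d$. By (F4) with $n=d+1$, we get $\Phi\equiv0$ and $f=0$.

The sharpness of both exponents is shown in model 4 below. \done

\head{Proof of Theorem 2.} Each $f\in\NN_\lambda$ lies in $W^1$ and vanishes on $J$. It is continuous, by \eqref{ext} and (F4). If $v$ is bounded, and locally Lipschitz with bounded gradient on the open set $\{f\ne0\}$, then
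\begin{equation}
vf\in W^1,\qquad\nabla(vf)=v\nabla f+f\nabla v .
\label{prod}
\end{equation}
For real $f$ this follows by applying the product rule to ${\rm sgn}(f)(|f|-\delta)_+$ and letting $\delta\to0$. For complex $f$ we treat the real and imaginary parts separately.

In (d), continuity makes $f$ zero on the whole support of $dS|_J$, so we may take $v=V$. Then $\Delta f=Vf-Hf\in W^1$, and $f\in W^3$. Since $\NN_\lambda$ is invariant in time, (d) follows.

For (a)--(c) we adapt the splitting used in Courant's nodal domain theorem. By Federer's criterion [7], $1_\Omega$ is almost everywhere constant on any ball in which $\partial_e\Omega$ has zero area. This applies to every ball in $\{f\neq0\}$, because $\partial_e\Omega\subset J$. So \eqref{prod} gives $\nabla(1_\Omega f)=1_\Omega\nabla f$, and $1_\Omega f$ lies in the domain of the energy form $q$ of $H$.

Let $A$ be multiplication by $1_\Omega$, compressed to $\NN_\lambda$; thus $0\le A\le1$. For $f,g\in\NN_\lambda$,
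\[
q(1_\Omega g,1_\Omega f)=q(1_\Omega g,f)=\av{g,AHf}.
\]
The left side is Hermitian, so $A$ commutes with $H$ on $\NN_\lambda$. Hence $A(\lambda-H)\ge0$, that is,
\begin{equation}
q(1_\Omega f,1_\Omega f)\le\lambda\|1_\Omega f\|^2 .
\label{form}
\end{equation}
Moreover $A$ is injective. For if $Af=0$, then $A\cosh(y\sqrt H)f=0$ for all $y$. The function \eqref{ext} then vanishes almost everywhere on $\Omega\times\RR$, and so does its gradient. By (F4), $f=0$. All of this also holds for the complement $\Omega^c$, with $1-A$ in place of $A$.

If $V\ge\lambda$ on $\Omega^c$, then \eqref{form} for $\Omega^c$ forces $\nabla(1_{\Omega^c}f)=0$. So $1_{\Omega^c}f=0$, and $f=0$ by injectivity. This is (a).

The functions $1_\Omega f+1_{\Omega^c}g$ with $f,g\in\NN_\lambda$ form a space of dimension $2\dim\NN_\lambda$ on which $q\le\lambda\|\cdot\|^2$. No nonzero vector in this space is orthogonal to $\mathcal E_\lambda$, which gives (b).

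In (c), $A$ is compact by Rellich's compactness criterion. Since $A$ is also injective, its eigenspaces are finite-dimensional and span $\NN_\lambda$. Each is invariant under $H$, and so is spanned by bound states. We conclude by letting $\lambda\to\infty$. \done

\head{Proof of Theorem 3.} In our normalization, the result of [4] says that a real, bounded $g\in BV(\RR^d)$ satisfies
\[
\pi R\int_{|p|>R}|\hat g|^2dp\to\int(g^+-g^-)^2dS,
\]
where the last integral runs over the jump set of $g$. Now let $P_R=\beta(|p|/R)$ for any real $\beta\in C_c^\infty(0,\infty)$ and any $R\ge1$. Applying this result to the real and imaginary parts of $Vf$, we get for $f\in C_c^\infty$
\begin{equation}
R\|P_R(Vf)\|^2\to c_\beta\,\CC[f],\qquad c_\beta=\frac1\pi\int_0^\infty\beta(\rho)^2\rho^{-2}d\rho .
\label{shell}
\end{equation}

To extend this to $f\in W^1$, we apply \eqref{trace} to the measure $|\nabla V|$. It gives
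\[
\int|V(x+a)-V(x)|^2|f(x)|^2dx\le2\|V\|_\infty|a|\int_0^1\!\!\int|f(x-\tau a)|^2\,d|\nabla V|(x)\,d\tau\le C|a|\,\|f\|_{W^1}^2 .
\]
So translation by $a$ changes $Vf$ by at most $C|a|^{1/2}\|f\|_{W^1}$ in norm. The kernel of $P_R$ has mean zero, whence
\begin{equation}
R^{1/2}\|P_R(Vf)\|\le C\|f\|_{W^1}.
\label{unif}
\end{equation}
Also $\CC[f]\le2\|V\|_\infty\int|f|^2d|\nabla V|\le C\|f\|^2_{W^1}$. By density, \eqref{shell} and \eqref{unif} hold for all $f\in W^1$.

Let $\psi_0\in W^{5/2}$. Since $H$ commutes with the evolution,
\[
-\Delta\psi(t)=e^{-itH}(-\Delta\psi_0+V\psi_0)-V\psi(t).
\]
Write $P_R=\eta(-\Delta/R^2)$ with $\eta\in C_c^\infty(\RR)$. Fourier inversion of $\eta$, together with $\|e^{i\tau H}-e^{-i\tau\Delta}\|\le|\tau|\|V\|_\infty$, gives $\|P_R-\eta(H/R^2)\|=O(R^{-2})$. So $P_R$ commutes with $e^{-itH}$ up to $O(R^{-2})$. Since $\Delta\psi_0\in W^{1/2}$, we obtain
\begin{equation}
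-R^{1/2}P_R\Delta\psi(t)=e^{-itH}X_R-Y_R+o(1),
\label{split}
\end{equation}
where $X_R=R^{1/2}P_R(V\psi_0)$ and $Y_R=R^{1/2}P_R(V\psi(t))$.

We claim that $\av{Y_R,e^{-itH}X_R}\to0$ for $t\ne0$. By \eqref{unif}, it suffices to prove this with $\psi_0$ and $\psi(t)$ replaced by arbitrary functions in $C_c^\infty$. Then $X_R$ and $Y_R$ are bounded and tend weakly to zero. They also differ by $o(1)$ from $\chi X_R$ and $\chi Y_R$, for a fixed $\chi\in C_c^\infty$.

For $\sigma\ne0$ the free propagator has a bounded kernel. So $\chi e^{i\sigma\Delta}\chi$ is compact, and $Ve^{i\sigma\Delta}\chi$ is compact because $V\to0$ at infinity. By Duhamel's formula and dominated convergence,
\[
\|\chi e^{-itH}\chi X_R\|\le\|\chi e^{it\Delta}\chi X_R\|+C\Big|\int_0^t\|Ve^{i\sigma\Delta}\chi X_R\|\,d\sigma\Big|\to0 .
\]
This proves the claim.

Now \eqref{shell} and \eqref{split} give $R\|P_R\Delta\psi(t)\|^2\to c_\beta K$ for every $\beta$, with $K=\CC[\psi(t)]+\CC[\psi_0]$. For a bound state the same limit holds with $K=\CC[\psi]$, directly from $-\Delta\psi=(E-V)\psi$. In either case the probability of the shell $R<|p|<2R$ is $O(R^{-5})$, which controls the region $|p|\gg R$. We may therefore let $\beta(\rho)^2$ approximate $\rho^{-4}1_{\rho>1}$, and we find
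\[
R^5\int_{|p|>R}|\phi|^2dp\to\frac K\pi\int_1^\infty\rho^{-6}d\rho=\frac K{5\pi}.
\]
This completes the proof. \done

Partial integration shows that, for $K>0$, the sixth and fifth moments cut off at $|p|=R$ grow as $KR/\pi$ and $(K/\pi)\ln R$. We now apply the theorems to four families of models. Below, $V_0>0$ and $\Theta$ is the Heaviside function.

\head{1. Half-potential wells:} The four wells of [1] vanish for $x<0$. For $x\ge0$ they equal
\begin{equation}
-V_0(1-x^2/a^2),\quad-V_0(1-x/a),\quad-V_0(2-e^{2x/a}),\quad-V_0\,{\rm sech}^2(x/a).
\end{equation}
In each case $J=\{0\}$ encloses $\Omega=(0,\infty)$. By Theorem 2(a) with $\lambda=0$, the divergence for bound states begins already at $\av{|p|^5}$.

For the first three wells, Theorem 2(c) applies as well. There are no bound states of positive energy, because $V=0$ on a half-line. Hence $\NN=\{0\}$, and every wave packet has $\av{|p|^5}_t=\infty$ for almost every $t$. The fourth well satisfies the hypotheses of Theorem 3, with $\CC[f]=V_0^2|f(0)|^2$.

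\head{2. Square well of arbitrary shape:} Let $V=-V_01_\Omega$, where $\Omega\subset\RR^d$ is any bounded measurable set of positive volume. Then $J=\partial_e\Omega$. By Theorem 2(a,c), $\NN$ is spanned by bound states of positive energy. A bounded potential of compact support has none [14]. So every nonzero solution of \eqref{se}, whether bound or scattering, has $\av{|p|^5}_t=\infty$ for almost every $t$.

If $\Omega$ is a Lipschitz domain, Theorem 3 holds with $\CC[f]=V_0^2\int_{\partial\Omega}|f|^2dS$. A Gaussian packet then has all moments finite at $t=0$, and $\av{|p|^5}=\infty$ at every other time. In particular, ``almost every'' cannot be replaced by ``every'' in Theorem 1.

\head{3. Particles with square-well forces:} For $n\ge2$ particles in $\RR^3$, let
\begin{equation}
V=-V_0\sum_{i<j}\Theta(a-|x_i-x_j|),\qquad\Omega=\{V\ne0\}.
\end{equation}
Since $1_\Omega=\min(1,|V|/V_0)$ is a Lipschitz function of $V$, the set $J$ encloses $\Omega$. By Theorem 2(a), every nonzero state made of energies $\le0$ has $\av{|p|^5}_t=\infty$ for almost every $t$. For identical bosons or fermions the same holds for the momentum of each single particle, because $|p|^5\le C\sum_i|p_i|^5$.

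Applied in Jacobi coordinates, the argument gives $\av{|p|^5}=\infty$ for every bound cluster of negative energy. If Coulomb forces are added, Theorem 1(b) still applies, with $D$ the set of configurations in which no two particles coincide.

\head{4. Oscillators with one singular point:} Take $0\le\eta\in C_c^\infty(\RR)$ with $\eta=1$ near $0$, and put $\rho(x)=x^{k+2}\Theta(x)\eta(x)$. For $m=0,1$ let
\begin{equation}
f_m=x^me^{-x^2/2}(1+\rho),\qquad
V_m=x^2-1-2m+\frac{\rho''+2(m/x-x)\rho'}{1+\rho}.
\end{equation}
Direct substitution shows that $f_m$ is a bound state of $V_m$ with $E=0$. The last term of $V_m$ vanishes for $x<0$. It is smooth for $x\ge0$ and begins there with $(k+2)(k+1+2m)x^k$. So $V_m^{(k)}$ has exactly one jump, and $J=\{0\}$.

The state $f_m$ is smooth apart from the origin, where its first discontinuous derivative has order $k+2+m$. Integration by parts shows that $|p|^{k+3+m}|\phi(p)|$ has a positive finite limit. Therefore
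\begin{equation}
\av{|p|^s}<\infty\quad\Longleftrightarrow\quad s<2k+5+2m\qquad(s\ge0).
\end{equation}
Since $f_0\notin\NN$, both exponents of Theorem 1 are sharp. The same holds in any dimension, on adding harmonic oscillators in their ground states in the other coordinates.

For $k=0$ and $m=1$, the well has a jump of height $6$ and yet $\av{p^6}$ is finite. So the general claim of [1] does need the exception for nodes noticed in [2]. This state has one node and is thus the first excited state, so it also gives equality in Theorem 2(b) at $\lambda=0$.
\vskip .3 cm

To summarize, the divergence of momentum moments caused by a jump holds far beyond bound states in one dimension. A discontinuity of positive area makes $\av{|p|^7}$, and hence $\av{p^8}$, infinite for every state at almost every time. It does the same to $\av{|p|^5}$ and $\av{p^6}$, except for states with a permanent node on the discontinuity. When the discontinuity encloses a region, such states make up at most half of those below any energy, and in a bounded square well of any shape there are none. For the wells of Theorem 3, the tail of an initially smooth packet is the sum of two surface integrals, one over the present density and one over the initial density.

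\begin{thebibliography}{99}
\bibitem{1} Z. Ahmed, S. Kumar, D. Ghosh and J. A. Nathan, {\it Divergence of $\av{p^6}$ in discontinuous potential wells}, arXiv:1803.01597.
\bibitem{2} M. Belloni and R. W. Robinett, Am. J. Phys. {\bf 79}, 94 (2011); arXiv:1010.4244.
\bibitem{3} Z. Ahmed and S. Kumar, {\it Expectation value of $p^6$ in continuous two-piece symmetric potential wells}, arXiv:1905.02582.
\bibitem{4} T. Beretti and L. Gennaioli, {\it Fourier transform of BV functions and applications}, arXiv:2407.13347, Theorem 1.2 and Corollary 1.3.
\bibitem{5} N. J. Mauser, Y. Wu and X. Zhao, {\it The cubic nonlinear Schr\"odinger equation with rough potential}, arXiv:2403.16772.
\bibitem{6} R. Bai, Y. Lian and Y. Wu, {\it Regularization for the Schr\"odinger equation with rough potential}, arXiv:2510.25540 (one-dimensional case) and arXiv:2510.25555 (high-dimensional case).
\bibitem{7} L. C. Evans and R. F. Gariepy, {\it Measure Theory and Fine Properties of Functions} (CRC Press, 1992), Secs. 2.4, 4.8 and 5.6--5.11.
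\bibitem{8} J. P. Corson and J. L. Bohn, {\it Ballistic quench-induced correlation waves in ultracold gases}, arXiv:1605.03169.
\bibitem{9} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces} (Cambridge University Press, 1995), Ch. 8.
\bibitem{10} Q. Han, Indiana Univ. Math. J. {\bf 43}, 983 (1994); A. Naber and D. Valtorta, {\it Volume estimates on the critical sets of solutions to elliptic PDEs}, arXiv:1403.4176, Theorem 1.1.
\bibitem{11} P. Koosis, {\it Introduction to $H_p$ Spaces}, 2nd ed. (Cambridge University Press, 1998), Ch. III.
\bibitem{12} G. C. Hegerfeldt, Ann. Phys. (Leipzig) {\bf 7}, 716 (1998).
\bibitem{13} D. Jerison and G. Lebeau, {\it Nodal sets of sums of eigenfunctions}, in {\it Harmonic Analysis and Partial Differential Equations} (University of Chicago Press, 1999).
\bibitem{14} T. Kato, Comm. Pure Appl. Math. {\bf 12}, 403 (1959); M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Sec. XIII.13.
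\end{thebibliography}
\end{document}
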